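\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\Bp}{\mathcal B^{3/p}_p}
\newcommand{\wL}{\widetilde L}
\newcommand{\e}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\iso}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Large solutions of the inhomogeneous Navier--Stokes system]
{A short proof of global wellposedness for the 3-D inhomogeneous
Navier--Stokes system with large vertical velocity}
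\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chemin, Paicu and Zhang proved that the 3-D inhomogeneous Navier--Stokes
system is globally wellposed when the density fluctuation and the
horizontal velocity are exponentially small compared with the vertical
velocity, the latter two being measured in a critical anisotropic Besov
space. We give a short proof of this theorem by a fixed point argument
around the heat flow. It uses no anisotropic paraproducts, no commutators,
no variable-coefficient pressure equation and no bootstrap, and it yields
the solution, its bounds and its isotropic regularity together. The same
fixed point gives their theorem on slowly varying data, under weaker
hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

We study an incompressible fluid in $\R^3$ with density $\rho>0$, velocity
$u=(u^h,u^3)$, pressure $\Pi$ and constant viscosity $\mu>0$. In terms of
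$a=\rho^{-1}-1$, its motion is governed by
\begin{equation}\label{INS}
\left\{\begin{array}{l}
\pa_ta+u\cdot\na a=0,\\
\pa_tu+u\cdot\na u+(1+a)(\na\Pi-\mu\D u)=0,\\
\dive u=0,\qquad (a,u)|_{t=0}=(a_0,u_0).
\end{array}\right.
\end{equation}

The theory of strong solutions goes back to Ladyzhenskaya and Solonnikov
\cite{LS}. Danchin \cite{Da} and Abidi \cite{Ab} solved \eqref{INS}
globally for small data in scaling invariant Besov spaces, and Danchin and
Mucha \cite{DM} proved uniqueness for all Lebesgue exponents below $6$.
Paicu and Zhang \cite{PZ} allowed $u_0^3$ to be large, provided that $a_0$
and $u_0^h$ are exponentially small in comparison. Zhai and Zhang \cite{ZZ}
later replaced the exponential by a power. Both works use isotropic norms.
For constant density, see also the recent paper \cite{Fu}. Our subject is
the anisotropic theorem of Chemin, Paicu and Zhang \cite{CPZ}.

Fix a smooth $\varphi$ supported in $[3/4,8/3]$ such that
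$\sum_{j\in\mathbb Z}\varphi(2^{-j}\tau)=1$ for $\tau>0$, and set
\[
\D_j=\varphi(2^{-j}|D|),\qquad
\D_{j,k}=\varphi(2^{-j}|D_h|)\,\varphi(2^{-k}|D_3|).
\]

\begin{defi}
We write $\cB^s_p$ for the homogeneous Besov space $\dot B^s_{p,1}(\R^3)$
and $\fB^{s_1,s_2}_p$ for its anisotropic analogue:
\[
\|f\|_{\cB^s_p}=\sum_j2^{js}\|\D_jf\|_{L^p},\qquad
\|f\|_{\fB^{s_1,s_2}_p}=\sum_{j,k}2^{js_1+ks_2}\|\D_{j,k}f\|_{L^p}.
\]
The corresponding $\wL^\infty$ norms are obtained by taking the supremum in
time inside the sum. We put
\[
\fB^0_p=\fB_p^{-1+2/p,\,1/p},\qquad
\fB^2_p=\fB_p^{1+2/p,\,1/p}\cap\fB_p^{2/p,\,1+1/p}.
\]
\end{defi}

The main result is Theorem 1.2 of \cite{CPZ}.

\begin{thm}\label{th1}
Let $3<p<4$ and $p\le r<6$. There are positive constants $c_0,C_0,C$ with
the following property. Let $a_0\in\Bp$, let
$u_0\in\fB^0_p\cap\cB_r^{-1+3/r}$ be divergence free, and assume that
\begin{equation}\label{small}
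\eta:=\bigl(\mu\|a_0\|_{\Bp}+\|u_0^h\|_{\fB^0_p}\bigr)
\exp\bigl(C_0\mu^{-2}\|u_0^3\|_{\fB^0_p}^2\bigr)\le c_0\mu .
\end{equation}
Then \eqref{INS} has a unique global solution such that
\begin{equation}\label{class}
\begin{gathered}
a\in\mathcal C_b(\R^+;\Bp),\qquad \na\Pi\in L^1(\R^+;\cB_r^{-1+3/r}),\\
u\in\mathcal C_b(\R^+;\cB_r^{-1+3/r})\cap L^1(\R^+;\cB_r^{1+3/r}).
\end{gathered}
\end{equation}
It satisfies, with time norms over $\R^+$,
\begin{equation}\label{bounds}
\begin{aligned}
\|u^h\|_{\wL^\infty(\fB^0_p)}+\mu\|u^h\|_{L^1(\fB^2_p)}
+\mu\|a\|_{\wL^\infty(\Bp)}&\le C\eta,\\
\|u^3\|_{\wL^\infty(\fB^0_p)}+\mu\|u^3\|_{L^1(\fB^2_p)}
&\le2\|u_0^3\|_{\fB^0_p}+C\eta .
\end{aligned}
\end{equation}
\end{thm}

\begin{rmk}\label{conv}
(1) The norm of the intersection $\fB^2_p$ is not specified in \cite{CPZ}.
We take the sum of the two norms, multiplied by a constant small enough
that $\|e^{t\D}f\|_{L^1(\R^+;\fB^2_p)}\le\|f\|_{\fB^0_p}$ (see Lemma
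\ref{stokes}). This choice affects only the numerical factor $2$ in
\eqref{bounds}.

(2) In the statement of \cite{CPZ} the density bound is printed with
$\cB^0_p$. The norm estimated in the proof there is that of $\Bp$, as above.

(3) The pressure is part of the solution, as in \cite{DM}, on which the
uniqueness assertion of \cite{CPZ} also rests. Its regularity gives a
meaning to $a\na\Pi$.
\end{rmk}

The second result of \cite{CPZ} concerns data varying slowly in $x_3$.
Such data were introduced by Chemin and Gallagher \cite{CG2} for constant
density; see \cite{GHZ,CZ} for variable density. Write
$[f]_\e(x)=f(x_h,\e x_3)$ and
\[
\cH=\dot H^{-1/3}(\R^2)\cap\dot H^{1/3}(\R^2),\qquad W=H^1(\R_{x_3};\cH).
\]

\begin{thm}\label{th2}
Let $\sigma>1/4$ and $a_0\in\Bp$ for some $3<p<4$. Let
$v_0=(v_0^1,v_0^2)\in W$ satisfy $\dive_hv_0=0$. For all sufficiently small
$\e>0$, the data
\[
a_0^\e=\e^\sigma[a_0]_\e,\qquad u_0^\e=([v_0]_\e,0)
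\]
generate a unique global solution of \eqref{INS}. Its class is
\eqref{class} with $r=p$, where $p$ is first increased within $]3,4[$, if
necessary, so that $\sigma>1/p$.
\end{thm}

\begin{rmk}
This contains Theorem 1.3 of \cite{CPZ}. There $v_0$ and all its
derivatives lie in $L^2(\R;\dot H^{-1}(\R^2))$, which implies $v_0\in W$.
The further hypotheses made there, namely $a_0\in\cB_q^{-1+3/q}$ for some
$q\in\,]3/2,2[$ and $\pa^\alpha\pa_3v_0\in\fB_2^{-1,1/2}$ for all $\alpha$,
are not needed.
\end{rmk}

The proof of Theorem \ref{th1} in \cite{CPZ}, the only one we know of,
starts from an embedding lemma, a nine-term paraproduct decomposition, an
elliptic estimate for the pressure and a weighted commutator estimate for
the density. It then runs a coupled bootstrap on $a$, $u^h$ and $u^3$, with
an induction over a partition of the time axis. The construction of the
solution and the propagation of its isotropic regularity are not detailed
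there. We proceed differently in three respects.
\begin{itemize}
\item All the Besov norms are $\ell^1$ sums, so product and transport
estimates need only be checked on single dyadic blocks. One computation
covers isotropic and anisotropic factors alike.
\item The unknown is the source term in the Stokes system for
$u-e^{\mu t\D}u_0$. For a given density it is found by one contraction,
which also determines the pressure. The components of $u$ are never
separated in this step. Schauder's theorem then gives the density.
\item The isotropic norm is added to the anisotropic one with a small
coefficient $\theta$. The estimates are uniform in $\theta$, so the same
contraction propagates isotropic regularity of any size.
\end{itemize}

Several of the ideas are borrowed. Perturbing the heat flow when its
convection term is small is the method of Chemin and Gallagher \cite{CG1}.
Exponential weights in time go back to Bielecki \cite{Bi} and are used in
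\cite{CG1,PZ,CPZ}; see \cite{HPZ} for a related perturbation argument with
variable density in the plane. Composing dyadic blocks with the flow is
Vishik's argument \cite{Vi}. From \cite{PZ,CPZ} we keep the use of
$\pa_3u^3=-\dive_hu^h$, and from \cite{CPZ} the choice of an isotropic space
for the density. Apart from textbook facts, the only result we quote is the
local uniqueness theorem of \cite{DM}.

Section \ref{sec2} contains the product, Stokes and transport estimates.
Theorem \ref{th1} is proved in Section \ref{sec3}. Section \ref{sec4}
proves Theorem \ref{th2} and is not needed for Theorem \ref{th1}.

\smallskip
\noindent\textbf{Notations.}
Replacing $(a,u,\Pi)$ by $(a,u/\mu,\Pi/\mu^2)(t/\mu,x)$, we assume from now
on that $\mu=1$. Constants denoted by $c$ or $C$, or implied by $\lesssim$,
depend only on $p$, $r$ and $\varphi$. The norm of a vector is the sum of
the norms of its components, and $\PP$ is the Leray projector.

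\section{Some estimates on dyadic blocks}\label{sec2}

Let $\gamma=1-2/p$, so that $0<\gamma<2/p$, and let $A=\fB_p^{2/p,1/p}$.
For $m=0,1,2$ and $\theta\in[0,1]$ we set
\begin{gather*}
|f|_m=\sum_{j,k}2^{m\max(j,k)}\,2^{-j\gamma+k/p}\|\D_{j,k}f\|_{L^p},\qquad
\iso f_m=\|f\|_{\cB_r^{m-1+3/r}},\\
\|f\|_m=|f|_m+\theta\iso f_m .
\end{gather*}
Thus $|f|_0=\|f\|_{\fB^0_p}$. For each $\theta>0$, $\|\cdot\|_0$ is a norm
on the Banach space $Z=\fB^0_p\cap\cB_r^{-1+3/r}$.
\emph{No constant below depends on $\theta$.}

The operators $\sum_{|j|,|k|\le n}\D_{j,k}$ are uniformly bounded on $L^q$
for $1<q<\infty$ and converge strongly to the identity. Hence
$f=\sum\D_{j,k}f$ in $L^2$, or in $\cB^s_r$ with $s\le3/r$, whenever $f$
belongs to that space. For such $f$, the Bernstein and Cauchy--Schwarz
inequalities give
\begin{equation}\label{basic}
\begin{gathered}
\|f\|_{L^\infty}+|\na_hf|_0\lesssim\|f\|_A\le|f|_1,\qquad
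\|\na f\|_{L^\infty}+\|f\|_{\fB^2_p}\lesssim|f|_2,\\
\|\na f\|_m\lesssim\|f\|_{m+1}\quad(m=0,1),\qquad
\|f\|_1^2\le\|f\|_0\|f\|_2 .
\end{gathered}
\end{equation}
We also use the embedding $\Bp\subset\cB^{3/r}_r$ and the classical
isotropic product laws \cite[Chapter 2]{BCD}, the first of which needs
$r<6$:
\begin{equation}\label{isoprod}
\iso{fg}_0\lesssim\iso f_1\iso g_0,\qquad
\iso{fg}_1\lesssim\|f\|_{L^\infty}\iso g_1+\iso f_1\|g\|_{L^\infty}.
\end{equation}

\begin{lem}\label{product}
Let $(f,g)$ belong to $\cB_r^{3/r}\times\cB_r^{-1+3/r}$ or to
$L^2\times L^2$. Then
\begin{equation}\label{prod}
|fg|_0\lesssim\min\bigl(\|f\|_A,\|f\|_{\Bp}\bigr)\,|g|_0 .
\end{equation}
Moreover, if $\dive v=0$,
\begin{equation}\label{prod2}
\|af\|_0\lesssim\|a\|_{\Bp}\|f\|_0,\qquad
\|v\cdot\na w\|_0\lesssim\|v\|_1\|w\|_1 .
\end{equation}
\end{lem}

\begin{proof}
The product is continuous from either pair of spaces into $\mathcal S'$.
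We may therefore expand $g$ into blocks $\D_{j',k'}g$, and $f$ into blocks
$\D_{j,k}f$ or $\D_jf$. It then suffices to prove
\begin{equation}\label{block}
|fg|_0\lesssim2^{(2j+k)/p}\|f\|_{L^p}\;2^{-j'\gamma+k'/p}\|g\|_{L^p}
\end{equation}
when $g$ is a block of index $(j',k')$ and $\widehat f$ is supported in
$\{|\xi_h|\le3\cdot2^j,\ |\xi_3|\le3\cdot2^k\}$. For the block $\D_jf$ one
takes $k=j$.

Bernstein's inequality gives
\[
\|\D_{l,n}(fg)\|_{L^p}\lesssim
2^{2\min(l,j)/p}\,2^{\min(k,k')/p}\|f\|_{L^p}\|g\|_{L^p}.
\]
Indeed, in $x_3$ we put the factor of lower frequency in $L^\infty$. In
$x_h$ we either put $f$ in $L^\infty$, at the cost $2^{2j/p}$, or put $fg$
in $L^{p/2}$ and let $\D_{l,n}$ map it to $L^p$, at the cost $2^{2l/p}$.

Multiply by $2^{-l\gamma+n/p}$ and sum. Only $n\le\max(k,k')+3$
contributes, so the vertical factors add up to at most $C2^{(k+k')/p}$.
If $j'>j+4$, only $|l-j'|\le2$ contributes, so the horizontal factors add
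up to at most $C2^{2j/p-j'\gamma}$. If $j'\le j+4$, then $0<\gamma<2/p$
gives the same bound:
\[
\sum_{l\in\mathbb Z}2^{-l\gamma+2\min(l,j)/p}
\lesssim2^{2j/p-j\gamma}\lesssim2^{2j/p-j'\gamma}.
\]
This proves \eqref{block}, hence \eqref{prod}.

The first inequality of \eqref{prod2} follows from \eqref{prod} and
\eqref{isoprod}. For the second, \eqref{prod} gives
$|v\cdot\na w|_0\lesssim|v|_1|w|_1$, while \eqref{isoprod} and
\eqref{basic} give
\[
\theta\iso{v\cdot\na w}_0\lesssim\theta\iso{v\otimes w}_1
\lesssim|v|_1\,\theta\iso w_1+\theta\iso v_1\,|w|_1\le\|v\|_1\|w\|_1.
\qedhere
\]
\end{proof}

For $0<t\le\infty$, let $\|w\|_{E_t}$ be the sum of $\int_0^t\|w\|_2\,dt'$
and of the $\wL^\infty(0,t)$ norm associated with $\|\cdot\|_0$. We write
$|w|_{E_t}$ for its value at $\theta=0$. By \eqref{basic},
\begin{equation}\label{L2}
\int_0^t\|w\|_1^2\,dt'\le\|w\|_{E_t}^2 .
\end{equation}

\begin{lem}\label{stokes}
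Let $w_0\in Z$ be divergence free and $H\in L^1(0,T;Z)$. The solution
\[
w(t)=e^{t\D}w_0+\int_0^te^{(t-t')\D}\PP H(t')\,dt',\qquad
\na Q=H-\PP H
\]
of the Stokes system $\pa_tw-\D w+\na Q=H$, $\dive w=0$, $w(0)=w_0$ is
continuous with values in $Z$, and for $t\le T$
\[
\|w\|_{E_t}+\int_0^t\|\na Q\|_0\,dt'\lesssim\|w_0\|_0+\int_0^t\|H\|_0\,dt'.
\]
If $H=0$, this bound holds for each component separately.
\end{lem}

\begin{proof}
The projector $\PP$ is bounded on $L^p$ and $L^r$ and commutes with the
blocks. The heat flow has norm at most $Ce^{-c4^jt}$ on functions with
spectrum in an annulus of size $2^j$ \cite[Lemma 2.4]{BCD}. Applied in
$x_h$ and in $x_3$ separately, this gives the bound
$Ce^{-c(4^j+4^k)t}$ on blocks of index $(j,k)$. Take the supremum and the
integral in time of each block, and sum. Each block is continuous in time,
and the series converges uniformly.
\end{proof}

\begin{lem}\label{transport}
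Let $a_0\in\Bp$ and $0<T,L<\infty$. Let $\mathcal U$ be the set of
divergence free fields with
$\|\na u\|_{L^1_T(L^\infty)}+\|u\|_{L^2_T(L^\infty)}\le L$, with the
distance of $L^2_T(L^\infty)$. For $u\in\mathcal U$, let $\cT u$ be the
solution of $\pa_ta+u\cdot\na a=0$, $a(0)=a_0$. Then
\begin{equation}\label{tr}
\|\cT u\|_{\wL^\infty_T(\Bp)}\le Ce^L\|a_0\|_{\Bp},
\end{equation}
and $\cT:\mathcal U\to\mathcal C([0,T];\Bp)$ is continuous with relatively
compact range.
\end{lem}

\begin{proof}
We have $\cT u(t)=a_0\circ\psi_t$, where the inverse flow $\psi_t$
preserves measure and is $e^L$-Lipschitz. Since
$\|\D_jf\|_{L^p}\lesssim\min(\|f\|_{L^p},2^{-j}\|\na f\|_{L^p})$,
\begin{equation}\label{comp}
\sup_{t\le T}\bigl\|\D_j\bigl((\D_la_0)\circ\psi_t\bigr)\bigr\|_{L^p}
\lesssim e^L\min(1,2^{l-j})\|\D_la_0\|_{L^p}.
\end{equation}
Multiply by $2^{3j/p}$ and sum over $j$ and $l$. As $0<3/p<1$, this gives
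\eqref{tr}.

Continuity and relative compactness of the range are preserved by uniform
limits of maps. By \eqref{tr}, linearity in $a_0$ and density, we may thus
assume $a_0\in\mathcal C^1_c$. The functions $\cT u$ are then supported in
a fixed ball, uniformly Lipschitz in $x$ and, by the equation, uniformly
$\frac12$-H\"older in $t$. Gronwall's lemma for the flows gives
\[
\|\cT u-\cT u'\|_{L^\infty}\le
e^L\|\na a_0\|_{L^\infty}\|u-u'\|_{L^1_T(L^\infty)}.
\]
With Ascoli's theorem, both assertions follow for the uniform norm. The
inequality $\|f\|_{\Bp}\lesssim\|f\|_{L^p}^{1-3/p}\|\na f\|_{L^p}^{3/p}$
transfers them to $\mathcal C([0,T];\Bp)$.
\end{proof}

Finally we state the uniqueness result that we quote.

\begin{thm}[Danchin--Mucha \cite{DM}]\label{uniq}
There is $c>0$ such that, if $\|a_0\|_{\Bp}\le c$ and
$u_0\in\cB_r^{-1+3/r}$ is divergence free and of any size, then two
solutions of \eqref{INS} that have the regularity \eqref{class} on $[0,T]$
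coincide near $t=0$.
\end{thm}

This is the uniqueness part of the local-in-time theorem of \cite{DM},
valid for $1\le r<6$. The hypothesis there is that
$\rho_0-1=\sum_{n\ge1}(-a_0)^n$ be small as a multiplier of
$\cB_r^{-1+3/r}$, and the solutions are required to satisfy
$\pa_tu\in L^1_T(\cB_r^{-1+3/r})$. Both conditions follow from
\eqref{isoprod} and the equation.

\section{The proof of Theorem \ref{th1}}\label{sec3}

We show that there is a global solution near any Stokes flow that almost
solves the Navier--Stokes system. Theorem \ref{th1} uses only the case
$F=0$.

\begin{prop}\label{pert}
There is a constant $K$ with the following property. Let $a_0\in\Bp$, let
$u_0\in Z$ be divergence free, and let $F\in L^1(\R^+;Z)$. Let $(U,\na P)$
solve the Stokes system with datum $u_0$ and source $F$. Put
$R=F+U\cdot\na U$ and
\[
M=1+|u_0|_0+\int_0^\infty|F|_0\,dt,\qquad
\delta=\|a_0\|_{\Bp}+\int_0^\infty|R|_0\,dt .
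\]
If $\delta e^{KM^2}\le1$, then \eqref{INS} has a unique global solution in
the class \eqref{class}, and
\begin{equation}\label{close}
\|a\|_{\wL^\infty(\R^+;\Bp)}+|u-U|_{E_\infty}\le\delta e^{KM^2}.
\end{equation}
\end{prop}

\begin{proof}
If $\delta=0$, then $(0,U,\na P)$ is a solution, and it is unique by Step 3
below. So let $\delta>0$. Lemmas \ref{product} and \ref{stokes} with
$\theta=1$ show that $R\in L^1(\R^+;Z)$. We can therefore fix $\theta>0$ so
small that
\[
\|u_0\|_0+\int_0^\infty\|F\|_0\,dt\le M,\qquad
\int_0^\infty\|R\|_0\,dt\le2\delta .
\]
Then $\|U\|_{E_\infty}+\int_0^\infty\|\na P\|_0\,dt\le CM$. Fix
$T<\infty$.

\smallskip
\noindent\textbf{Step 1.} \emph{The velocity for a given density.}
For $H\in L^1(0,T;Z)$, let $(w,\na Q)$ solve the Stokes system with datum
$0$ and source $H$. The pair $u=U+w$, $\Pi=P+Q$ satisfies the momentum
equation of \eqref{INS} exactly when $H=\Phi_a(H)$, where
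\begin{align*}
\Phi_a(H)={}&-R+a(\D U-\na P)-(U\cdot\na w+w\cdot\na U)\\
&-w\cdot\na w+a(\D w-\na Q).
\end{align*}
We give $L^1(0,T;Z)$ the equivalent norm
\[
N(H)=\sup_{t\le T}\frac1{\omega(t)}\int_0^t\|H\|_0\,dt',\qquad
\omega(t)=\exp\Bigl(\lambda\int_0^t\|U\|_1^2\,dt'\Bigr).
\]
By Lemma \ref{stokes},
\begin{equation}\label{wH}
\|w\|_{E_t}+\int_0^t\|\na Q\|_0\,dt'\le C\omega(t)N(H).
\end{equation}
The weight makes the large linear term small. Indeed, by \eqref{prod2},
\eqref{basic}, \eqref{wH} and $\omega'=\lambda\|U\|_1^2\,\omega$,
\begin{align*}
\int_0^t\|U\cdot\na w+w\cdot\na U\|_0\,dt'
&\le C\Bigl(\int_0^t\|U\|_1^2\|w\|_0\,dt'\Bigr)^{1/2}
\Bigl(\int_0^t\|w\|_2\,dt'\Bigr)^{1/2}\\
&\le C\lambda^{-1/2}\omega(t)N(H).
\end{align*}
Fix $\lambda$ so that $C\lambda^{-1/2}\le1/4$.

Put $\Omega=e^{KM^2/5}$, so that the hypothesis reads $\Omega^5\delta\le1$.
We have $M\ge1$ and, by \eqref{L2}, $\omega\le e^{C\lambda M^2}$. We may
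thus take $K$, independently of the data, so large that $\Omega$ exceeds
$\omega$ and each of the finitely many quantities of the form $C$, $CM$ or
$Ce^{CM}$ that occur below. Let
\[
\mathcal A=\bigl\{a\in\mathcal C([0,T];\Bp):\
\|a\|_{L^\infty_T(\Bp)}\le\Omega\delta\bigr\}.
\]
Let $a\in\mathcal A$, and let $w,w'$ correspond to $H,H'$. From
\eqref{prod2}, \eqref{L2} and \eqref{wH} we get
\begin{gather*}
N(\Phi_a(0))\le2\delta+CM\Omega\delta\le\tfrac12\Omega^3\delta,\\
N(w\cdot\na w')\le C\Omega\,N(H)N(H'),\qquad
N\bigl(a(\D w-\na Q)\bigr)\le C\Omega\delta\,N(H).
\end{gather*}
On the ball $N(H)\le\Omega^3\delta$, the Lipschitz constant of $\Phi_a$ is
therefore at most $\frac14+C\Omega^4\delta+C\Omega\delta\le\frac12$. Hence
$\Phi_a$ maps this ball into itself and has a unique fixed point $H_a$ in
it. By \eqref{wH}, the corresponding $u_a=U+w_a$ and $Q_a$ satisfy
\begin{equation}\label{wa}
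\|w_a\|_{E_T}+\int_0^T\|\na Q_a\|_0\,dt\le C\Omega^4\delta
\le\tfrac12\Omega^5\delta\le1 .
\end{equation}
On the same ball,
$N(\Phi_a(H)-\Phi_{a'}(H))\le CM\|a-a'\|_{L^\infty_T(\Bp)}$. Thus
$a\mapsto H_a$ is Lipschitz, and $a\mapsto u_a$ is continuous for the
$E_T$ norm.

\smallskip
\noindent\textbf{Step 2.} \emph{The density.}
By \eqref{wa}, $\|u_a\|_{E_T}\le CM$. In view of \eqref{basic} and
\eqref{L2}, $a\mapsto u_a$ maps $\mathcal A$ continuously into the set
$\mathcal U$ of Lemma \ref{transport}, with $L=CM$. That lemma gives
\begin{equation}\label{aa}
\|\cT u_a\|_{\wL^\infty_T(\Bp)}\le Ce^{CM}\delta\le\Omega\delta ,
\end{equation}
and shows that $a\mapsto\cT u_a$ is a continuous map of the closed convex
set $\mathcal A$ into itself, with relatively compact range. By Schauder's
theorem it has a fixed point $a$. Then $(a,u_a,\na P+\na Q_a)$ solves
\eqref{INS} on $[0,T]$. Since $\theta>0$, it has the regularity
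\eqref{class} there.

\smallskip
\noindent\textbf{Step 3.} \emph{Uniqueness and conclusion.}
Take another solution in this class with the same data. The set of times
$t$ such that the two agree on $[0,t]$ is closed, by continuity. It is open
by Theorem \ref{uniq}, because
$\|a(t)\|_{\Bp}\le\Omega\delta\le\Omega^{-4}\le c$. So the two solutions
coincide. In particular, the solutions built for different $T$ extend one
another. Neither $\theta$ nor the bounds \eqref{wa} and \eqref{aa} depend
on $T$, and \eqref{class} and \eqref{close} follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Take $F=0$, so that $U=e^{t\D}u_0$. Since $\dive U=0$,
\[
R=U\cdot\na U=U^h\cdot\na_hU+U^3\,(\pa_3U^h,\,-\dive_hU^h).
\]
Every term contains $U^h$. Hence \eqref{prod}, \eqref{L2} and Lemma
\ref{stokes} give
\[
\int_0^\infty|R|_0\,dt\lesssim\int_0^\infty|U^h|_1|U|_1\,dt
\lesssim|u_0^h|_0\,|u_0|_0 .
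\]
If $c_0\le1$, then $M\le2+|u_0^3|_0$. With $C_0=2(K+1)$ we obtain
\[
\delta e^{KM^2}\le C\bigl(\|a_0\|_{\Bp}+|u_0^h|_0\bigr)e^{(K+1)M^2}
\le C_1\eta ,
\]
where $C_1\ge1$ is independent of the data. Proposition \ref{pert} applies
with $c_0=1/C_1$. It gives the unique global solution, together with
\[
\|a\|_{\wL^\infty(\R^+;\Bp)}+|u-U|_{E_\infty}\le C_1\eta .
\]
Finally, $|U^h|_{E_\infty}\lesssim|u_0^h|_0\le\eta$. Both
$\|U^3\|_{\wL^\infty(\fB^0_p)}$ and $\|U^3\|_{L^1(\fB^2_p)}$ are at most
$|u_0^3|_0$, the first because $e^{t\D}$ is a contraction on $L^p$ and the
second by Remark \ref{conv}. This proves \eqref{bounds}.
\end{proof}

\section{The proof of Theorem \ref{th2}}\label{sec4}

\subsection{Outline}
The space $\Bp$ grows with $p$, so we may assume $\sigma>1/p$. We take
$r=p$. As in \cite{CG2,CPZ}, let $v(\cdot,\cdot,x_3)$ be the Leray solution
of the 2-D Navier--Stokes system with datum $v_0(\cdot,x_3)$, and put
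$G=-v\cdot\na_hv$. We regard $v_0$, $v$ and $G$ as vectors with third
component zero. We shall apply Proposition \ref{pert} with $F=[G]_\e$.

The Stokes flow $U$ then contains the vertical diffusion. It replaces both
the approximate solution and the corrector of \cite{GHZ,CPZ}, and no
estimate of $\pa_3^2v$ is required.

\subsection{Two lemmas}

\begin{lem}\label{2d}
We have $W\subset Z$, $\na_hv\in L^2(\R^+;W)$ and $G\in L^1(\R^+;W)$.
\end{lem}

\begin{proof}
For $f\in W$, Bernstein's inequality gives
\[
\|\D_{j,k}f\|_{L^p}\lesssim
2^{j\gamma+k(1/2-1/p)}\,2^{-|j|/3}\min(1,2^{-k})\|f\|_W .
\]
This is summable against $2^{-j\gamma+k/p}$, which bounds $|f|_0$. Since
$p>3$, it is also summable against $2^{j(-1+3/p)}$. This weight dominates
$2^{\max(j,k)(-1+3/p)}$, so $\iso f_0$ is bounded too.

Next we use two standard product laws on $\R^2$ \cite[Chapter 2]{BCD}, with
$s=\pm1/3$:
\[
\|fg\|_{\dot H^s}\lesssim\|f\|_{\dot H^{1/2}}\|g\|_{\dot H^{s+1/2}},\qquad
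\|fg\|_{\cH}\lesssim\|f\|_{\dot B^1_{2,1}}\|g\|_{\cH}
\lesssim\|\na_hf\|_{\cH}\|g\|_{\cH}.
\]
Let $v,v'$ be two Leray solutions on $\R^2$ with data in $\cH$. Their
difference $z$ solves the Stokes system with source
$-\dive_h(z\otimes v+v'\otimes z)$. The first law and interpolation give
\[
\frac12\frac d{dt}\|z\|_{\dot H^s}^2+\|\na_hz\|_{\dot H^s}^2
\lesssim\bigl(\|v\|_{\dot H^{1/2}}+\|v'\|_{\dot H^{1/2}}\bigr)
\|z\|_{\dot H^s}^{1/2}\|\na_hz\|_{\dot H^s}^{3/2}.
\]
(As usual, the computation is made on the Friedrichs approximations.) The
energy inequality bounds $\|v\|_{L^4(\dot H^{1/2})}$ by $C\|v(0)\|_{L^2}$,
and likewise for $v'$. By the inequalities of Young and Gronwall,
\[
\|\na_hz\|_{L^2(\R^+;\cH)}\le C\|z(0)\|_{\cH}
\exp\bigl(C\|v(0)\|_{L^2}^4+C\|v'(0)\|_{L^2}^4\bigr).
\]
Apply this to $v(\cdot,\cdot,x_3)$, first with $v'=0$ and then with
$v'=v(\cdot,\cdot,x_3+y)$. The exponential is bounded uniformly, since
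$W\subset L^\infty(\R;L^2(\R^2))$. Square and integrate in $x_3$. The
characterization of $H^1$ by difference quotients gives
$\na_hv\in L^2(\R^+;W)$. Finally the second product law, Leibniz's rule and
$H^1(\R)\subset L^\infty(\R)$ give $\|G\|_W\lesssim\|\na_hv\|_W^2$.
\end{proof}

For $0\le\e\le1$, put $\xi_\e=(\xi_h,\e\xi_3)$, and let $S_\e(t)$ be the
Fourier multiplier with symbol
$e^{-t|\xi_\e|^2}\bigl(\mathrm{Id}-\xi_\e\otimes\xi_\e/|\xi_\e|^2\bigr)$.
Set
\[
V_\e(t)=S_\e(t)v_0+\int_0^tS_\e(t-t')G(t')\,dt' .
\]
Then $V_0=v$. For $\e>0$, the Stokes flow with datum $u_0^\e$ and source
$[G]_\e$ is $U=[V_\e]_\e$.

\begin{lem}\label{limit}
As $\e\to0$, $V_\e\to v$ in $L^2(\R^+;A)$.
\end{lem}

\begin{proof}
The projector in $S_\e$ is bounded on $L^p$ uniformly in $\e$: it is
conjugate to $\PP$ by a dilation if $\e>0$, and it is the horizontal Leray
projector if $\e=0$. Hence
\[
\|S_\e(t)\D_{j,k}g\|_{L^p}\le Ce^{-c4^jt}\|\D_{j,k}g\|_{L^p}.
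\]
The symbol is smooth in $(\e,\xi)$ for $\xi_h\ne0$, so
$S_\e(t)\D_{j,k}g\to S_0(t)\D_{j,k}g$ in $L^p$ for each $t,j,k$. Let
$g\in Z$. By dominated convergence in $t$ and then in $(j,k)$, the quantity
\[
\ell_\e(g)=\sum_{j,k}2^{(2j+k)/p}
\|(S_\e-S_0)\D_{j,k}g\|_{L^2(\R^+;L^p)}\lesssim|g|_0
\]
tends to $0$. Minkowski's inequality gives
\[
\|V_\e-v\|_{L^2(\R^+;A)}\le\ell_\e(v_0)+\int_0^\infty\ell_\e(G(t))\,dt .
\]
The right side tends to $0$ by Lemma \ref{2d} and dominated convergence.
\end{proof}

\subsection{End of the proof}
The dilation $f\mapsto[f]_\e$ maps $W$ into itself, so $u_0^\e\in Z$ and
$F=[G]_\e\in L^1(\R^+;Z)$. It preserves the norms $|\cdot|_0$ and
$\|\cdot\|_A$ up to constants independent of $\e$. Hence the quantity $M$
of Proposition \ref{pert} stays bounded as $\e\to0$. It remains to show
that $\delta\to0$.

The map $x\mapsto(x_h,\e x_3)$ is $1$-Lipschitz, and composition with it
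multiplies $L^p$ norms by $\e^{-1/p}$. The computation \eqref{comp}
therefore gives
\[
\|a_0^\e\|_{\Bp}\lesssim\e^{\sigma-1/p}\|a_0\|_{\Bp}\longrightarrow0 .
\]
Put $V=[v]_\e$ and $d=U-V$. By Lemma \ref{limit}, $\|d\|_{L^2(A)}\to0$.
Since $V^3=0$,
\[
R=U\cdot\na U-V\cdot\na_hV=d\cdot\na U+V\cdot\na_hd .
\]
All these factors lie in $L^2(\R^3)$ for almost every $t$, by the energy
inequalities for $v$ and $U$. So \eqref{prod}, \eqref{basic} and
\eqref{L2} yield
\begin{align*}
\int_0^\infty|R|_0\,dt
&\lesssim\|d\|_{L^2(A)}\bigl(|U|_{E_\infty}+\|V\|_{L^2(A)}\bigr)\\
&\lesssim\|d\|_{L^2(A)}\bigl(M+\|d\|_{L^2(A)}\bigr)\longrightarrow0 .
\end{align*}
Thus $\delta e^{KM^2}\le1$ for small $\e$, and Proposition \ref{pert}
proves Theorem \ref{th2}. \qed

\end{document}
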